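\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\bar\rho}
\newcommand{\bp}{\bar p}
\newcommand{\bn}{\bar n}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sQ}{\mathsf{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Tumor Growth with Nutrients and Cell Death]{Tumor Growth with Nutrients and Cell Death:\\ Sharp Thresholds and Stability against Fingering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
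We study the Hele-Shaw model of tumor growth with a non-diffusing nutrient and a positive death rate. Simulations have suggested that cell death makes nearly round tumors grow dendrites. We find two explicit thresholds for the initial nutrient level. Above the upper one, a tumor of arbitrary shape never becomes necrotic, follows a classical Hele-Shaw flow up to a change of time, and becomes round. Below it, every tumor becomes necrotic. Between the thresholds, nearly round tumors converge to an exponentially expanding spherical shell. Below the lower threshold they die out, and their fronts stop at a nearly spherical $C^{1,\alpha}$ surface. Thus, in every dimension, for every death rate, and for all nutrient levels but one critical value, cell death does not produce a fingering instability of round tumors.
\end{abstract}
\maketitle

\section{Introduction}

Consider incompressible cells of density $\rho$ that move under a pressure $p$, multiply by consuming a nutrient $n$, and die at rate $b$:
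\begin{equation}\label{P}\tag{P}
\left\{\begin{array}{l}
\rho_t-\nabla\cdot(\rho\nabla p)=(n-b)\rho,\qquad 0\le\rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\\[4pt]
n_t-D\Delta n=-\rho n
\end{array}\right.
\end{equation}
in $\R^d\times[0,\infty)$. The system is used for tumors and bacterial colonies \cite{MRS,PQV,PTV}, and it is known for the branched patterns seen in its simulations. A basic question is which of its ingredients creates them.

Jacobs, Kim and Tong \cite{JKT} showed that the evolution is regularizing when $b=D=0$. For constant initial nutrient they found that it is a time change of a nutrient-free Hele-Shaw flow, which they call the master dynamics. They also reported dendrites in simulations with $D=0$ and $b>0$, suggested that the flow of cells toward the necrotic core is responsible, and asked how the instabilities depend on $b$ and $D$. For $b=0$ and $D>0$ there are now results on the limit $D\to0$ \cite{KL} and on the regularity of the free boundary \cite{CJK,CKM}. When cells die, the pressure solves an obstacle problem \cite{GKM}, and one-dimensional solutions with a necrotic core were constructed in \cite{PTV,DSZ} for a diffusing nutrient. Linear boundary stability has been computed for related models in \cite{FTXZ,FZZ}. We know of no earlier result on the long-time shape of solutions of \eqref{P} with $b>0$.

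In this paper we isolate the effect of cell death. We assume throughout that
\[
d\ge2,\qquad D=0,\qquad b>0,\qquad \rho(\cdot,0)=\one_{\Omega_0},\qquad n(\cdot,0)\equiv c>b,
\]
where $\Omega_0$ is bounded, with finite perimeter and positive measure. We call $\Omega_t:=\{\rho(\cdot,t)>0\}$ the invaded region. The solution is a \emph{patch} as long as $\rho\in\{0,1\}$, and it becomes \emph{necrotic} when this fails. There turn out to be three regimes, separated by explicit numbers $c_1<c_2$:
\begin{center}
\begin{tabular}{lll}
$c\ge c_2$ & an exponentially growing solid ball & for all $\Omega_0$;\\
$c_1<c<c_2$ & an exponentially growing shell with a necrotic core & for nearly round $\Omega_0$;\\
$b<c<c_1$ & extinction, with a $C^{1,\alpha}$ final front & for nearly round $\Omega_0$.
\end{tabular}
\end{center}
No fingers form in any of these cases.

The comparison principle of \cite{JKT} is not available when $b>0$, and we replace it by two different arguments. In the first regime we try a time change of the master dynamics. It solves \eqref{P} precisely when an explicit candidate for the pressure is non-negative. We show that, among all initial shapes and all points, this candidate first turns negative at the center of a ball. This comes from the Aronson--B\'enilan inequality \cite{AB}, whose sharp constant leaves a finite trace in the Hele-Shaw limit.

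In the other two regimes the pressure lives on a rim between two free boundaries, and the linearized motion of the front is a delay equation. For the shell, two Green identities show that every non-radial mode decays, whatever the parameters. In the regime of extinction the rim thins exponentially, so that any fixed perturbation eventually exceeds its thickness. There we compare the solution with a different planar front at each point and each scale. In both cases we pass from linear to nonlinear stability by an improvement of flatness argument, in the manner of De Giorgi and Savin \cite{Sav}. We carry it out in $L^1$, so no regularity of the necrotic boundary is needed.

Section \ref{s:results} states the results. Section \ref{s:master} treats arbitrary initial shapes, and Section \ref{s:radial} treats balls. In Section \ref{s:lin} we linearize weak solutions around the self-similar ones. Section \ref{s:decay} proves decay for the linear problem and deduces the improvement of flatness, which is iterated in Section \ref{s:iter}.

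\section{Summary of Main Results}\label{s:results}

Set $\beta_d:=\sqrt{db/2}$ and
\begin{equation}\label{thresholds}
c_1:=\min_{\ell>0}\frac{\ell+b\ell^2/2}{\ell-1+e^{-\ell}},\qquad
c_2:=(1+\beta_d)\Big(1+\frac b{\beta_d}\Big).
\end{equation}
One has $1+b<c_1<c_2$; see Section \ref{s:radial}.

\subsection{Master dynamics and the threshold for necrosis}
For $u\ge0$, let $(\chi,w)(\cdot,u)$ be the compactly supported solution of
\begin{equation}\label{HS}\tag{HS}
\chi-\Delta w=e^u\one_{\Omega_0},\qquad 0\le\chi\le1,\quad w\ge0,\quad w(1-\chi)=0 .
\end{equation}
This is the Hele-Shaw flow of \cite[Proposition 6.6]{JKT}, parametrized by the logarithm of its relative volume. For $u>0$ one has $\chi=\one_{\{w>0\}}$. Let $m$ solve
\begin{equation}\label{m}
m''-(c-b-1)m'+bm=0,\qquad m(0)=1,\quad m'(0)=c-b .
\end{equation}

\begin{theorem}\label{t:master}
There is $t^*=t^*(b,c,d)\in(0,\infty]$ such that, for every $\Omega_0$,
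\[
\rho(\cdot,t)=\chi(\cdot,\ln m(t))\qquad\text{for }0\le t<t^* .
\]
\begin{enumerate}[(a)]
\item If $c\ge c_2$, then $t^*=\infty$ and $m$ grows exponentially. If $\Omega_0\subset B_{r_0}$ and $|B_{R(t)}|=m(t)|\Omega_0|$, then
\[
B_{R(t)-2r_0}\subset\Omega_t\subset B_{R(t)+2r_0}.
\]
For large $t$ the boundary of $R(t)^{-1}\Omega_t$ is analytic, and it converges to the unit sphere in $C^\infty$.
\item If $c<c_2$, then $t^*<\infty$, and every solution becomes necrotic in finite time. For a ball, $t^*$ is exactly the time at which necrosis begins.
\end{enumerate}
\end{theorem}

\subsection{Radial solutions and the threshold for survival}
The long-time behavior for $c<c_2$ is described by self-similar solutions $(\br,\bp,\bn)$. Each has an arrival time $T(x)$, and we write $\theta:=t-T(x)$ for the age of a point. The \emph{shell} and the \emph{planar front} have, respectively,
\begin{equation}\label{T}
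T(x)=\frac{\ln|x|}{\la}\ \text{ with }\la>0,\qquad\qquad
T(x)=\frac{\ln(-x_1)}{\la}\ \text{ with }\la<0,
\end{equation}
where in the second case $T=+\infty$ for $x_1\ge0$. So the planar front is at $x_1=-e^{\la t}$ and comes to rest at $x_1=0$. In both cases there is $\ell\in(\ln(c/b),\infty)$ such that
\begin{itemize}
\item $\br=\bp=0$ and $\bn=c$ for $\theta<0$;
\item $\br=1$, $\bp>0$ and $\bn=ce^{-\theta}$ in the \emph{rim} $\{0<\theta<\ell\}$;
\item $\bp=0$ in the \emph{core} $\{\theta>\ell\}$, where $\br$ and $\bn$ are decreasing functions of $\theta$, and $\br\to0$ as $\theta\to\infty$.
\end{itemize}

\begin{theorem}\label{t:radial}
Let $\Omega_0=B_1$. Then $\Omega_t=B_{R(t)}$, where $\ln R$ is strictly increasing and concave.
\begin{enumerate}[(a)]
\item If $c_1<c<c_2$, then $R'/R\to\la>0$, and $(\rho,n)(R(t_0)x,t_0+t)$ converges to a shell as $t_0\to\infty$.
\item If $b<c<c_1$, then $R\uparrow R_\infty<\infty$, and $(\rho,n)\big(R_\infty e_1+(R_\infty-R(t_0))x,\,t_0+t\big)$ converges to a planar front as $t_0\to\infty$.
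\end{enumerate}
The convergence holds for each $t$ and almost every $x$.
\end{theorem}

\subsection{Stability against fingering}
The next theorem refers to the radius $R(t)$, the exponent $\la$ and the limits of Theorem \ref{t:radial}. No symmetry or smoothness of $\Omega_0$ is assumed.

\begin{theorem}\label{t:stable}
Let $b<c<c_2$ and $c\ne c_1$. For every $\delta>0$ there is $\e>0$ with the following property. If $\Omega_0\subset B_{1+\e}$ and $|B_1\setminus\Omega_0|\le\e$, then for all $t\ge\delta$
\[
\Omega_t=\{r\omega:\ \omega\in\mathbb S^{d-1},\ 0\le r<r(\omega,t)\},\qquad
\Big\|\frac{r(\cdot,t)}{R(t)}-1\Big\|_{C^1(\mathbb S^{d-1})}\le\delta,
\]
with $r(\cdot,t)$ analytic. Moreover, for some $\sigma,\alpha>0$ depending only on $b,c,d$:
\begin{enumerate}[(a)]
\item If $c>c_1$, then $e^{-\la t}r(\cdot,t)$ converges in $C^\infty$ to a constant $A>0$, and
\[
\big\|(\rho,n)(Ae^{\la t}\,\cdot\,,t)-(\br,\bn)(\cdot,0)\big\|_{L^1(\R^d)}\le Ce^{-\sigma t}.
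\]
\item If $c<c_1$, then $\int\rho(x,t)\,dx\to0$, and $r(\cdot,t)$ converges in $C^1$ to some $r_\infty\in C^{1,\alpha}(\mathbb S^{d-1})$. The function $e^{-\la t}(r_\infty-r(\cdot,t))$ converges uniformly to a positive limit.
\end{enumerate}
\end{theorem}

The simulation in \cite[Figure 1]{JKT} has $b=0.4$ and $c=2$, while $c_1\approx2.34$. It therefore lies in regime (b), where the rim eventually becomes thinner than any fixed grid. Whatever produces the dendrites seen there, it is not an instability of the round solution of \eqref{P}. Two cases remain open: the critical level $c=c_1$, and the long-time shape of tumors that are far from round when $c<c_2$.

\section{Master Dynamics with Cell Death}\label{s:master}

\subsection{Basic properties}
By \cite[Theorem 2.2 and Remark 3.12]{JKT} there is a unique weak solution, with $\rho\in C_tL^1_x$, $p\in L^2_tH^1_x$ and $\rho_t-\Delta p=(n-b)\rho$. The radius of its support grows at most by the factor $e^{ct/d}$. Uniqueness holds among all compactly supported solutions of this regularity, by the $L^1$-contraction of \cite{Igb} and Gronwall's inequality. If $S$ is a similarity of $\R^d$ with ratio $a$, then $(\rho,a^{-2}p,n)(Sx,t_0+t)$ again solves \eqref{P}. From Section \ref{s:lin} on, the word solution includes these transforms. Pointwise statements about $\rho$ and $n$ are meant almost everywhere.

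The complementarity relation \cite[Proposition 3.7]{JKT} says that $\iint\nabla p\cdot\nabla\psi=\iint(n-b)\psi$ for compactly supported $\psi\in L^2_tH^1_x$ with $\psi(1-\rho)=0$. Take $\psi=\vp\min(p/\kappa,1)$ with $\vp\ge0$, and let $\kappa\to0$. This gives
\begin{equation}\label{basic}
\Delta p\ge(b-n)\one_{\{p>0\}}\ge-c,\qquad \rho_t\ge(n-b)\rho\,\one_{\{p=0\}} .
\end{equation}
Hence $e^{bt}\rho$ is non-decreasing, $\Omega_t$ increases, and $n=c$ outside $\Omega_t$. The function $z=\int_{t_1}^tp\,ds$ has the bounded Laplacian
\begin{equation}\label{z}
\Delta z=\rho(t)-\rho(t_1)-\int_{t_1}^t(n-b)\rho\,ds,
\end{equation}
which vanishes a.e.\ on $\{z=0\}$. By Gronwall's inequality,
\begin{equation}\label{empty}
\rho(t)=0\quad\text{on }\{\rho(t_1)=0\}\cap\{z(t)=0\}.
\end{equation}

We use two facts about the obstacle problem \cite{Caf,KN}.
\begin{enumerate}[(O1)]
\item If $z\ge0$, $\Delta z\ge\kappa\one_{\{z>0\}}$ in $B_r$, and $\sup z<\kappa r^2/(8d)$, then $z=0$ in $B_{r/2}$.
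\item Suppose non-negative solutions of $\Delta W_j=\one_{\{W_j>0\}}$ converge locally uniformly to $W$, and $\{W>0\}$ is one side of a smooth hypersurface. Then, locally and for large $j$, the sets $\{W_j>0\}$ are bounded by analytic graphs which converge to this hypersurface in $C^\infty$.
\end{enumerate}

Finally, define
\[
\cL f(t):=f'(t)-(c-b)f(t)+c\int_0^te^{-(t-s)}f(s)\,ds .
\]
Then \eqref{m} is equivalent to $\cL m=0$, $m(0)=1$. The solution of $\cL f=F$ is $f=f(0)m+m*F$, where $*$ is convolution on $[0,t]$. If $\rho\in\{0,1\}$ is non-decreasing in time, the nutrient is $n=c-c\int_0^te^{-(t-s)}\rho\,ds$, and the first equation of \eqref{P} is equivalent to
\begin{equation}\label{Lrho}
\cL\rho=\Delta p .
\end{equation}

\subsection{A sharp monotonicity formula}

\begin{lemma}\label{l:AB}
We have $w(u)=\int_0^ue^{u-u'}J(u')\,du'$, where $J\ge0$ is bounded in $L^\infty\cap H^1$ locally in $u$. The function $J$ vanishes where $w=0$, satisfies $\Delta J\ge-1$, and solves $\Delta J=-1$ in $\{w>0\}$. Moreover
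\begin{equation}\label{mono}
u\mapsto e^{-2u/d}J(x,u)\quad\text{is non-decreasing.}
\end{equation}
\end{lemma}

\begin{proof}
We use the stiff limit of the porous medium equation, as in \cite{CF,PQV}. Let $\varrho_t=\Delta\varrho^N$ with $\varrho(0)=\one_{\Omega_0}$. The Aronson--B\'enilan inequality \cite{AB} states that $t\varrho_t\ge-\varrho/(N-1+2/d)$. Put
\[
\chi_N(u):=e^u\varrho\Big(\frac{e^{(N-1)u}-1}{N-1}\Big),\qquad J_N:=\chi_N^N .
\]
Then $\partial_u\chi_N=\Delta J_N+\chi_N$ and
\begin{equation}\label{ABN}
\partial_uJ_N\ge N\Big(1-\frac{N-1}{(N-1+2/d)(1-e^{-(N-1)u})}\Big)J_N .
\end{equation}
The coefficient tends to $2/d$, locally uniformly in $u>0$.

For large $R_0$, the function $(R_0^2e^{2u/d}-|x|^2)_+/(2d)$ is a supersolution of the equation for the pressure $\frac N{N-1}\chi_N^{N-1}$, and it dominates this pressure initially. So the $J_N$ and their supports are uniformly bounded, and $\limsup\chi_N\le1$. The function $w_N=\int_0^ue^{u-u'}J_N\,du'$ satisfies $\chi_N-\Delta w_N=e^u\one_{\Omega_0}$.

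Fix $u>0$. By the $L^1$-contraction applied to translates, a subsequence of $\chi_N(u)$ converges a.e., while $w_N(u)$ converges uniformly. At a point where the limit of $\chi_N(u)$ is less than one, $J_N(u)\to0$. By \eqref{ABN}, $J_N(u')\to0$ there for all $0<u'\le u$, so $w_N(u)\to0$. The limit therefore solves \eqref{HS}, whose solution is unique \cite[Proposition 4.1]{JKT}.

It follows that $J_N$ converges weakly-$*$ to $J=\partial_uw-w$, and \eqref{ABN} gives \eqref{mono}. Also $\Delta J=\partial_u\chi-\chi$, and $\chi=\one_{\{w>0\}}$ is non-decreasing. This gives the statements on $\Delta J$, and the bound $\int|\nabla J|^2\le\int J$.
\end{proof}

\subsection{Proof of Theorem \ref{t:master}}
\emph{Step 1: the candidate.} Let $\beta=m'/m$ and $u(t)=\ln m(t)$. On the initial interval where $m'>0$, put $\rho(t)=\chi(u(t))$ and $W(t)=w(u(t))$. Then $\rho=m\one_{\Omega_0}+\Delta W$, so \eqref{Lrho} holds with $p:=\cL W$. Since $W=m\int_0^{u(t)}e^{-u}J\,du$ and $\cL m=0$,
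\begin{equation}\label{pformula}
p(t)=\beta(t)J(u(t))-c\int_0^te^{-(t-s)}m(s)\int_{u(s)}^{u(t)}e^{-u}J(u)\,du\,ds .
\end{equation}
Thus $p\in L^\infty_tH^1_x$ and $p(1-\rho)=0$. Only the sign of $p$ is in question.

Let $m^{2/d}\pi(t)$ be the right side of \eqref{pformula} with $J(u)$ replaced by $e^{2u/d}$. By \eqref{mono},
\begin{equation}\label{plower}
p(x,t)\ge\pi(t)\,J(x,u(t)).
\end{equation}
We have $(\partial_t+1)\cL f=f''-(c-b-1)f'+bf$. For $f=m\int_0^{u(t)}e^{(2/d-1)u}du$ this equals $(\frac2d\beta^2-b)m^{2/d}$, by \eqref{m}. Hence
\begin{equation}\label{odes}
\pi'+\Big(1+\frac{2\beta}d\Big)\pi=\frac2d\big(\beta^2-\beta_d^2\big),\qquad
\beta'=-\big(\beta^2-(c-b-1)\beta+b\big),
\end{equation}
with $\pi(0)=\beta(0)=c-b$. Let $t^*$ be the first zero of $\pi$, or $\infty$ if there is none. At a first zero of $m'$ we would have $\pi<0$, so $m'>0$ on $[0,t^*)$. By \eqref{plower} and uniqueness, the candidate is the solution on $[0,t^*)$.

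\emph{Step 2: the threshold.} The function $\beta$ is strictly decreasing, and it starts above any positive equilibrium. Positive equilibria solve $c=(1+\beta)(1+b/\beta)$. The right side increases for $\beta\ge\sqrt b$, and $\beta_d\ge\sqrt b$. So there is an equilibrium in $[\beta_d,\infty)$ if and only if $c\ge c_2$. In that case $\beta>\beta_d$ and $\pi>0$ for all time.

If $c<c_2$, then either $\beta$ vanishes in finite time, or $\beta$ tends to a limit in $(0,\beta_d)$ and $\pi$ tends to a negative limit. In both cases $t^*<\infty$. Since $\pi'(t^*)\le0$, we have $\beta(t^*)\le\beta_d$, and so $\pi<0$ just after $t^*$.

\emph{Step 3: geometry.} We use reflections as in \cite[Section 5]{JKT}. Suppose $|x|>|y|+2r_0$. The hyperplane bisecting $x$ and $y$ separates $x$ from $B_{r_0}$. Comparison for \eqref{HS} in the half-space containing $x$ gives $w(x)\le w(y)$. Hence, if $|B_R|=e^u|\Omega_0|$,
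\begin{equation}\label{sandwich}
B_{R-2r_0}\subset\{w(u)>0\}\subset B_{R+2r_0}.
\end{equation}
As $u\to\infty$, $R^{-2}w(Rx,u)$ converges away from the origin to the Newtonian potential of $|B_1|\delta_0-\one_{B_1}$. Now (O2) completes the proof of (a).

\emph{Step 4: necrosis.} Suppose a solution is a patch on $[0,t']$. Then it is non-decreasing and satisfies \eqref{Lrho}. Integration gives $|\Omega_t|=m(t)|\Omega_0|$, so $m'\ge0$. Also $\rho=m\one_{\Omega_0}+\Delta(m*p)$, where $m*p\ge0$ vanishes outside $\Omega_t$. Thus $m*p=w(u(t))$, and $p$ is given by \eqref{pformula} on $[0,t']$.

For a ball centered at $0$, equality holds in \eqref{plower} at $x=0$, and $p$ is continuous. So $t'\le t^*$. For general $\Omega_0$, \eqref{sandwich} and the maximum principle give $J=Ae^{2u/d}+O(e^{u/d})$ on $B_1$, with $A>0$. If the solution were a patch forever and $c<c_2$, Step 2 and \eqref{pformula} would give $p=m^{2/d}(A\pi+o(1))<0$ on $B_1$ for large $t$. This proves (b). \qed

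\section{Radial Solutions}\label{s:radial}

Let $g(s):=ce^{-s}-b$ be the growth rate of saturated tissue of age $s$, and let $s_0:=\ln(c/b)$ be its zero.

\subsection{Reduction to a monotone equation}
We use the depth $z=-\ln|x|$ in $B_1$. For a bounded non-increasing $\gamma(z)$ that is positive near $z=0$, let $P\in H^1_0(B_1)$ solve $\min(P,-\Delta P-\gamma)=0$. It is radial, of class $C^1$, and monotone in $\gamma$. It is positive where $\gamma\ge0$ and subharmonic in the remaining inner ball. So $P>0$ for $a<|x|<1$ and $P=0$ for $|x|<a$, for some $a\in[0,1)$.

Let $G^Z$ be the radial harmonic function with values $1$ at depth $0$ and $0$ at depth $Z$, and let $G^\infty=1$. Green's formula gives
\begin{equation}\label{Phi}
\Phi[\gamma]:=-P'(1)=\max_{0<Z\le\infty}\int_0^Z\gamma\,G^Ze^{-dz}\,dz .
\end{equation}
The maximum is attained at $Z=-\ln a$, and for this $Z$ we also have $\Phi[\gamma]=\int_0^Z\gamma e^{-dz}dz$.

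For $\Omega_0=B_1$ we look for $v=R'/R$. At time $t$, the value of $g$ at the age of the point of depth $z$ in $B_{R(t)}$ is $\gamma_t(z)$ below, so we must solve
\begin{equation}\label{v}
v(t)=\Phi[\gamma_t],\qquad \gamma_t(z):=c-b-c\int_0^te^{-s}\,\one\Big\{z>\int_{t-s}^tv\Big\}\,ds .
\end{equation}
The right side is monotone in $v$ and Lipschitz with respect to $\|v\|_{L^1(0,t)}$, so Picard iteration converges. If $v$ is non-increasing, then $\gamma_t$ is non-increasing in $t$. Hence the solution $v$ is non-increasing. Taking $Z=\frac{s_0}4v(t-\frac{s_0}4)$ in \eqref{Phi} gives
\begin{equation}\label{harnack}
v(t)\ge C^{-1}v(t-s_0/4)\qquad(t\ge s_0/2),
\end{equation}
so $v>0$.

The profiles $P_t$ decrease in $t$, so the core $B_{a(t)R(t)}$ only expands, and $n\le b$ at a point when it enters the core. Put $p=R^2P_t(x/R)$, let $\rho=1$ between the core and $\partial B_R$, and solve $\rho_t=(n-b)\rho$ in the core. This is the weak solution. Note that $p>0$ at every point whose age lies in $(0,s_0]$.

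\subsection{Two identities}
For $\la>0$ let $\Psi(\la):=\Phi[g(\cdot/\la)]/\la$. In the next lemma $P$ is the profile for the source $g(z/\la)=cr^{1/\la}-b$, and we suppose $a=e^{-\la\ell}>0$. For $k\ge0$ let $G_k$ solve
\[
G_k''+\frac{d-1}rG_k'=\frac{k(k+d-2)}{r^2}G_k,\qquad G_k(a)=0,\quad G_k(1)=1 .
\]
It is increasing, $G_k\le\min(G_0,r^k)$, and $G_k'(1)\ge k$. Set
\begin{equation}\label{KF}
K_k(s):=ce^{-(1+d\la)s}G_k(e^{-\la s}),\qquad F_k:=\la G_k'(1)+d\la+b-c+\int_0^\ell K_k\,ds .
\end{equation}

\begin{lemma}\label{l:identities}
We have $\int_0^\ell sK_0\,ds<\Psi(\la)$. If $\Psi(\la)=1$, then $F_0=0$ and $F_k>0$ for $k\ge1$.
\end{lemma}

\begin{proof}
Let $U=2P-rP'$. Then $\Delta U=\frac c\la r^{1/\la}$, $U(a)=0$ and $U(1)=\la\Psi$. Under $r=e^{-\la s}$, the measure $G_k\Delta U\,r^{d-1}dr$ becomes $K_k\,ds$. If $f>0$ and $rf$ is non-decreasing, then
\begin{equation}\label{positive}
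\int_a^1Uf\,dr=\int_a^1P\,\big(2f+(rf)'\big)\,dr>0 .
\end{equation}
Green's formula for $U$ and $-G_0\ln r$ gives
\[
\la\int_0^\ell sK_0\,ds=\la\Psi-\int_a^1U\,\big(2r^{d-2}G_0'+(d-2)r^{d-3}G_0\big)\,dr .
\]
Since $r^{d-1}G_0'$ is a positive constant, \eqref{positive} gives the first claim. If $\Psi=1$, the equation for $P$ gives $U'(1)=c-b-d\la$. Green's formula for $U$ and $G_k$ then reads
\[
F_k=k(k+d-2)\int_a^1U\,r^{d-3}G_k\,dr,
\]
and \eqref{positive} applies again.
\end{proof}

\begin{lemma}\label{l:Psi}
$\Psi$ is continuous and strictly decreasing, $\Psi(\infty)=0$, and $\Psi(0+)-1$ has the sign of $c-c_1$.
\end{lemma}

\begin{proof}
Continuity and $\Psi(\infty)=0$ follow from \eqref{Phi}. Suppose $a>0$ at $\la$. Keep $Z=\la\ell$ in \eqref{Phi} and let $\la'\uparrow\la$. This gives
\[
\la'\Psi(\la')\ge\la\Psi(\la)-(\la-\la')\Big(\int_0^\ell sK_0\,ds+o(1)\Big).
\]
By Lemma \ref{l:identities}, the upper left derivative of $\Psi$ at $\la$ is negative.

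Suppose instead $a=0$. Then $\Psi(\la')\ge\frac c{1+d\la'}-\frac b{d\la'}$, with equality at $\la$, and $P(0)\ge0$ reads
\begin{equation}\label{solid}
c\,\frac{2\la}{1+2\la}\,\frac{d\la}{1+d\la}\ge b .
\end{equation}
Hence $c(d\la)^2\ge b(1+d\la)^2$, with equality for at most one $\la$. So the upper left derivative is again negative, except possibly at one point. Thus $\Psi$ is strictly decreasing.

As $\la\to0$, the positivity of $\int_0^Zg(z/\la)e^{-dz}dz$ forces the optimal $Z$ to be $O(\la)$. Therefore
\[
\Psi(0+)=\max_{\ell>0}\int_0^\ell g(s)\Big(1-\frac s\ell\Big)ds=\max_{\ell>0}\Big(c\,\frac{\ell-1+e^{-\ell}}{\ell}-\frac{b\ell}2\Big),
\]
and the last claim follows from \eqref{thresholds}.
\end{proof}

\subsection{Proof of Theorem \ref{t:radial}}
If $v$ has a positive limit $\la$, then $\Psi(\la)=1$ by \eqref{v}, so $c>c_1$. By Theorem \ref{t:master} this happens for $c=c_2$, whence $c_1<c_2$. The bound $c_1>1+b$ follows from $\ell-1+e^{-\ell}<\min(\ell,\ell^2/2)$.

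(a) Let $\Psi(\la)=1$. The Picard iteration preserves the bound $v\ge\la$, so $v\downarrow\la$ and $P_t\downarrow P$. If $P$ had $a=0$, then $\Psi(\la)=1$ would mean $c=(1+d\la)(1+b/(d\la))$, and \eqref{solid} would reduce to $d\la\ge\beta_d$. This contradicts $c<c_2$. So $a=e^{-\la\ell}>0$, with $\ell>s_0$. By (O1), $a(t)\to a$. The convergence of $\rho$ and $n$ follows from their ordinary differential equations.

(b) Here $v\downarrow0$. By \eqref{harnack}, $\gamma_t\le g(s_0+1)<0$ for $z\ge Cv(t)$, so the optimal depth is $O(v(t))$. By \eqref{harnack}, Helly's theorem and \eqref{v}, the functions $v(t_0+\cdot)/v(t_0)$ are precompact for locally uniform convergence as $t_0\to\infty$. Their limits solve
\begin{equation}\label{V}
V(t)=\Phi_t[V]:=\max_{Z>0}\int_0^Z\Big(c-b-c\int_0^\infty e^{-s}\,\one\Big\{z>\int_{t-s}^tV\Big\}ds\Big)\Big(1-\frac zZ\Big)dz .
\end{equation}
Let $\mathcal V$ be the set of positive non-increasing solutions on $\R$ with $V(0)=1$. It is non-empty, and compact for the same reasons.

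Suppose $V_1\le V_2$ on $(-\infty,t]$. Then $\Phi_t[V_1]\le\Phi_t[V_2]$. If equality holds, insert the optimal $Z$ for $V_1$, which is at least $\int_{t-s_0}^tV_1$. We find that $V_1=V_2$ on $[t-s_0,t]$. In particular, $\psi(\la):=\Phi_0[e^{\la t}]$ is strictly decreasing for $\la\le0$.

Fix $s>0$. Let $V$ maximize $V(s)$ over $\mathcal V$, and write $V(s)=e^{\la s}$. Then $V(\cdot+s)\le e^{\la s}V$, with equality at $0$. Both sides solve \eqref{V}, so they agree on $(-\infty,0]$. Thus $e^{-\la t}V(t)$ is periodic there. Evaluating \eqref{V} at its maximum and at its minimum gives $\psi(\la)=1$. This determines $\la$, and $\la<0$ because $\psi(0)=\Psi(0+)<1$. The same argument applies to the minimizer, so $\mathcal V=\{e^{\la t}\}$.

It follows that $R_\infty<\infty$ and $R_\infty-R\sim R_\infty v/|\la|$. The rescaled pressures converge to the solution of the obstacle problem on a half-line, and we conclude as in (a). \qed

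\medskip
For the planar front, the two expressions for $\Phi$ give
\begin{equation}\label{moments}
\int_0^\ell ge^{-\la s}ds=\int_0^\ell g\,G\,e^{-\la s}ds=1,\qquad G(s):=\frac{e^{-\la\ell}-e^{-\la s}}{L_*},\quad L_*:=e^{-\la\ell}-1 .
\end{equation}
Its rim has thickness $L_*e^{\la t}$.

\section{Linearization of Weak Solutions}\label{s:lin}

A \emph{reference solution} $(\br,\bp,\bn)$ is the solution starting from $B_1$, the shell, or the planar front. We denote its arrival time by $T$. For any other solution we write
\[
X:=|\rho-\br|,\qquad Y:=|n-\bn|,\qquad Q:=|p-\bp| .
\]

\subsection{Qualitative stability}

\begin{lemma}\label{l:qual}
Fix $t_0>0$.
\begin{enumerate}[(a)]
\item For every ball $B$ there is $\e>0$ such that, if $t\le t_0$, $\rho(0)=0$ on $2B$ and $\int_0^t\int_{2B}p\le\e$, then $\rho(t)=0$ on $B$.
\end{enumerate}
Suppose now that a sequence of solutions satisfies $p_j\to\bp$ in $L^1_{loc}(\R^d\times[0,t_0])$.
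\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $\rho_j\to1$ locally uniformly in $\{\bp>0,\ t>0\}$. In particular, if $\bp(x,\cdot)>0$ on a subinterval of $(0,t)$ longer than $s_0$, then $n_j(t)\le b$ near $x$ for large $j$.
\item Suppose $t_j\to T(x)\in(0,t_0)$ and $\rho_j(0)=0$ in a fixed neighborhood of $x$. Then, near $x$ and for large $j$, the set $\{\rho_j(t_j)>0\}$ is bounded by an analytic graph. These graphs converge in $C^\infty$ to $\{T=T(x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\rho(t_1)=0$ on a ball and $t-t_1\le1/(2b+2c)$. Where $z=\int_{t_1}^tp>0$, the density has reached $1$, so $\rho(t)\ge e^{-b(t-t_1)}$. By \eqref{z}, $\Delta z\ge\frac12\one_{\{z>0\}}$. Since $z$ is subharmonic and small in $L^1$, (O1) and \eqref{empty} give $\rho(t)=0$ on a slightly smaller ball. Repeat this finitely many times.

(b) The functions $\int_{t-\kappa}^tp_j$ have bounded Laplacians, so they converge locally uniformly. Where they are positive, $\rho_j(t)\ge e^{-b\kappa}$. Here $\kappa>0$ is arbitrary.

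(c) Take $t_1<T(x)$ close to $T(x)$. By (a), $\rho_j(t_1)=0$ on a ball $B$ around $x$. For $t-t_1\le s_0$ we have $n_j\ge b$ on $B$. By \eqref{basic} and \eqref{empty}, $\rho_j$ is then the indicator of $\{\int_{t_1}^tp_j>0\}$ in $B$. So \eqref{Lrho} holds in $B$, with initial time $t_1$. Since $m>0$ near $0$,
\begin{equation}\label{localW}
\Delta W_j=\rho_j=\one_{\{W_j>0\}}\ \text{ in }B,\qquad W_j(t):=\int_{t_1}^tm(t-s)p_j(s)\,ds .
\end{equation}
The same holds for the reference solution, and (O2) applies.
\end{proof}

\subsection{Stability in $L^1$}
The first inequality below is a form of Kato's inequality for degenerate diffusions \cite{Ott,Car}. Appendix \ref{app} proves the version we need. The second is immediate.

\begin{lemma}\label{l:kato}
In the sense of distributions,
\begin{equation}\label{kato}
X_t\le\Delta Q+(n-b)X+\br\,Y,\qquad Y_t\le cX .
\end{equation}
\end{lemma}

For the two radial reference solutions let $\zeta=1$. For the planar front, the strip $\Sigma:=\{-e^{-\la(\ell+1)}\le x_1\le0\}$ contains the rim for all $t\ge0$, and we let
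\[
\zeta(x):=\zeta_0(x_1)\exp\big(-\delta_0\sqrt{1+|x|^2}\big).
\]
Here $1\le\zeta_0\le2$ is smooth, constant outside a compact set, and $\zeta_0''<0$ on $\Sigma$. We fix $\delta_0\le1/(2L_*)$ so small that $\Delta\zeta\le-C^{-1}\zeta$ on $\Sigma$.

\begin{lemma}\label{l:lip}
For a radial reference solution, suppose $\rho(0)$ is supported in a fixed ball. For the planar front, suppose $p\le2M$ on $\R^d\times[0,t]$, with $M$ fixed. Then
\[
\sup_{s\le t}\int(X+Y)(s)\,\zeta+\int_0^t\!\!\int Q\,\zeta\le C(t)\int(X+Y)(0)\,\zeta .
\]
\end{lemma}

\begin{proof}
In the radial case, test \eqref{kato} with $1$, and then with $r^2-|x|^2$, where $B_r$ contains all supports. In the planar case, test with $\zeta$. Outside $\Sigma$ we have $\bp=0$ and $\br\le1-C^{-1}$, so $Q\le2M\one_{\{\rho=1\}}\le CX$ there. Now use Gronwall's inequality.
\end{proof}

\subsection{The linearized problem}
In the rest of this section and in Section \ref{s:decay}, the reference solution is the shell or the planar front. Define the scale-invariant \emph{excess}
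\[
E(t):=\int(X+Y)(t)\,\zeta^t\,dx,\qquad \zeta^t(x):=e^{-d\la t}\zeta(e^{-\la t}x).
\]
Consider solutions on $[0,\tau]$ that satisfy the hypothesis of Lemma \ref{l:lip} uniformly, with $E_j(0)\le C\e_j$ and $\e_j\to0$. Assume that, on each compact subset of $\{T>1\}$, $\rho_j(0)=0$ for large $j$. Along a subsequence,
\[
\e_j^{-1}\big(\rho_j-\br,\ p_j-\bp,\ X_j,\ Y_j,\ Q_j\big)\rightharpoonup(\mu,q,\sX,\sY,\sQ)
\]
as Radon measures on $\R^d\times(0,\tau)$. The measures $\mu,\sX,\sY$ have time slices of bounded $\zeta$-weighted mass. Let $h(t)$ be the restriction of $\mu(t)$ to the front $\{T=t\}$. It represents the normal displacement of the front.

\begin{prop}\label{p:lin}
\begin{enumerate}[(a)]
\item $\sQ$ is concentrated on $\{0\le\theta<\ell\}$.
\item On $\{\theta\le\ell\}$ we have $\sX(t)=|h(t)|$ for a.e.\ $t>1$, and $\sY(t)\le c\int_{t-\ell}^t|h(s)|\,ds$ for a.e.\ $t>\ell+1$.
\item If $\vp\in C_c^\infty(\R^d\times(\ell+1,\tau))$ vanishes on $\{\theta=\ell\}$, then
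\begin{equation}\label{weaklin}
\int\Big(\big\langle h(t),\vp_t+(c-b)\vp\big\rangle-c\int_0^\ell e^{-s}\big\langle h(t-s),\vp(t)\big\rangle\,ds\Big)dt+\langle q,\Delta\vp\rangle=0 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: away from the free boundaries.} In the rim, $\bp X_j=(\bp-p_j)(1-\rho_j)\le Q_j(1-\rho_j)$. So $\sX=0$ there, by Lemma \ref{l:qual}(b). By Lemma \ref{l:qual}(a), $\sX=\sY=0$ on $\{T>\max(t,1)\}$.

Let $K$ be a compact subset of $\{\theta<0\}\cup\{\theta>\ell\}$. Near $K$ we have $\bp=0$ and $\br\le1-C^{-1}$. So each time slice of $K\cap\{p_j>0\}$ has measure at most $C\e_j$. Since $\Delta p_j\ge-c$, the mean value inequality on balls of small radius $r$ gives
\[
\iint_Kp_j\le C\e_j\,(r^{-d}\e_j+r^2).
\]
Hence $\sQ=0$ outside $\{0\le\theta\le\ell\}$.

\emph{Step 2: the boundary of the core.} We claim that, locally,
\begin{equation}\label{rear}
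\sX(\{\theta=\ell\})=0,\qquad \sQ(\{\ell-2\kappa\le\theta\le\ell\})=o(\kappa)\quad\text{as }\kappa\to0 .
\end{equation}
By \eqref{kato}, $\Delta\sQ-\sX_t+c\sX+\sY\ge0$, so $\Delta\sQ-\sX_t$ is a Radon measure. Choose a smooth $f$ such that $f'\le0$ is supported in $[-3,1]$, $f''\le0$ on $(-\infty,0]$, and $f''=-1$ on $[-2,0]$. For a cutoff $\psi\ge0$, the functions $\kappa\psi f((\theta-\ell)/\kappa)$ tend to zero uniformly. Test the measure with them. Since $\theta_t=1$ and $\sQ$ lives on $\{\theta\le\ell\}$, the two leading terms have the same sign, and
\[
\int\psi|f'|\,d\sX+\frac1\kappa\int\psi|\nabla\theta|^2|f''|\,d\sQ\le C\,\sQ\big(\{\ell-3\kappa\le\theta\le\ell\}\cap\operatorname{supp}\psi\big)+o(1).
\]
The right side is bounded, so $\sQ(\{\theta=\ell\})=0$. Then the right side tends to zero, which proves \eqref{rear} and (a).

\emph{Step 3: the front.} Work near a point of the front with $t>1$. By \eqref{localW} and the elliptic Kato inequality,
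\[
\Delta(W_j-\bar W)=\rho_j-\br,\qquad \Delta|W_j-\bar W|\ge X_j .
\]
The functions $(W_j-\bar W)/\e_j$, their time derivatives and their Laplacians are bounded in $L^1$. So they converge strongly in $L^1_{loc}$ to some $W^0$. For a.e.\ $t$ we have $\Delta W^0=h$ and $\sX\le\Delta|W^0|$. The function $W^0(t)\in W^{1,1}_{loc}$ vanishes ahead of the front and is harmonic behind it. By reflection it is smooth up to the front from behind. Therefore the part of $\Delta|W^0|$ on the front has density $|\nabla W^0|$, that is, it equals $|h|$. Since also $|\mu|\le\sX$, the claim on $\sX$ in (b) follows. The claim on $\sY$ follows from $Y_j(t)\le c\int_0^tX_j$, which holds locally in $\{T>1\}$.

\emph{Step 4: the equation.} On $\{T>1,\ \theta<\ell\}$ we have $n_j=c\exp(-\int_0^t\rho_j)\to\bn$ locally uniformly, by Lemma \ref{l:qual}. By the mean value theorem,
\[
\frac{n_j-\bn}{\e_j}\rightharpoonup-\bn\int_0^t\mu\,ds=-c\int_0^\ell e^{-s}h(t-s)\,ds\qquad(t>\ell+1).
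\]
The equation $(\rho+n)_t=\Delta p-b\rho$ is linear. In the limit it gives
\[
h_t-(c-b)h+c\int_0^\ell e^{-s}h(t-s)\,ds=\Delta q\qquad\text{in }\{\theta<\ell,\ t>\ell+1\}.
\]
Test this with $\vp$ times a cutoff that falls from $1$ to $0$ on $\{\ell-2\kappa\le\theta\le\ell-\kappa\}$. On this layer $h=0$ and $\vp=O(\kappa)$. So the derivatives of the cutoff contribute at most $C\kappa^{-1}$ times the $\sQ$-measure of the layer. This tends to zero by \eqref{rear}.
\end{proof}

\section{Decay Estimates}\label{s:decay}

Dilating the shell displaces its front by a constant multiple of $e^{\la t}$. Write $x=(x_1,y)$. Translating, rotating and dilating the planar front displace it, to first order, by $\alpha_0+\alpha_1\cdot y+\alpha_2e^{\la t}$. We call these displacements the \emph{neutral modes}, and identify them with measures on the front.

\begin{prop}\label{p:decay}
In the setting of Proposition \ref{p:lin}, there is a neutral mode $h_*$, with coefficients bounded by $C$, such that
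\[
\int\zeta^t\,d|h(t)-h_*(t)|\le Ce^{-\sigma t}\qquad\text{for a.e. }t\in(2\ell+3,\tau).
\]
The constants $C$ and $\sigma>0$ do not depend on $\tau$.
\end{prop}

In both cases we derive a linear delay equation for $t>t_1:=\ell+2$. Its data on $[t_1-\ell,t_1]$ are bounded by Lemma \ref{l:lip}, independently of $\tau$, and we continue its solution to all $t>t_1$. We use the standard theory of autonomous linear equations with bounded delay \cite[Chapter 7]{HV}. Each right half-plane contains finitely many characteristic roots. If none has real part $\varsigma$, a solution equals the sum of the modes with real part greater than $\varsigma$, up to an error $O(e^{\varsigma t})$ controlled by its data.

\subsection{The shell}
Let $\mathcal Y$ be a spherical harmonic of degree $k$, and put $f(t)=e^{-d\la t}\langle h(t),\mathcal Y\rangle$. The function $e^{-d\la t}G_k(e^{-\la t}|x|)\mathcal Y(x/|x|)$ is harmonic near the closed rim and vanishes on $\{\theta=\ell\}$. Inserting it in \eqref{weaklin}, with a cutoff in time, we get
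\begin{equation}\label{modes}
f'=\big(c-b-d\la-\la G_k'(1)\big)f-\int_0^\ell K_k(s)f(t-s)\,ds .
\end{equation}
By \eqref{KF}, a characteristic root $z\ne0$ satisfies
\[
1+\frac{F_k}z=\int_0^\ell K_k(s)\,\frac{1-e^{-zs}}z\,ds .
\]
Suppose $\Re z\ge0$. By Lemma \ref{l:identities}, the left side has real part at least $1$, while the right side has modulus at most $\int sK_0<1$. So there is no such root. The number $0$ is a root only for $k=0$, and then it is simple. Thus $f$ decays exponentially for $k\ge1$, and converges exponentially for $k=0$.

For large $k$ we use $G_k'(1)\ge k$ and $K_k\le ce^{-\la ks}$. Gronwall's inequality for $e^{\la k(t-t_1)}|f|$ gives
\[
|f(t)|\le C\|\mathcal Y\|_\infty\,e^{(C-\la k)(t-t_1)} .
\]
Summing over an orthonormal basis proves Proposition \ref{p:decay} for the shell.

\subsection{The planar front}
We regard $h(t)$ as a measure in $y\in\R^{d-1}$. Let $\xi\in\mathbb C^{d-1}$ lie in the tube $|\Im\xi|\le2\delta_0$, and put $\kappa=L_*e^{\la t}\sqrt{\xi\cdot\xi}$ with $\Re\kappa\ge0$. Then $|\Im\kappa|\le1$ and $\Re\sqrt{\xi\cdot\xi}\ge|\xi|-C$.

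Take $\vp$ in \eqref{weaklin} harmonic in the rim and zero on $\{\theta=\ell\}$, with front values whose Fourier transform is holomorphic and rapidly decreasing in the tube. Such $\vp$ decay like $e^{-2\delta_0|y|}$, so they are admissible by truncation. We obtain the weak form of
\begin{equation}\label{fourier}
\hat h_t=\Big(c-b-\frac{|\la|}{L_*}\kappa\coth\kappa\Big)\hat h-c\int_0^\ell e^{-s}\,\frac{\sinh(\kappa G(s))}{\sinh\kappa}\,\hat h(t-s)\,ds .
\end{equation}
The coefficients are even in $\kappa$, hence holomorphic in the tube. Testing with the fundamental solution times $e^{-\eta\,\xi\cdot\xi}$, and letting $\eta\to0$, gives the variation of constants formula
\begin{equation}\label{rep}
h(t)=H(t)h(t_1)+\int_{t_1-\ell}^{t_1}H_s(t)h(s)\,ds .
\end{equation}
Here $H$ and $H_s$ are Fourier multipliers whose symbols solve \eqref{fourier} for $t>t_1+\ell$. Let $f(\xi,t)$ be any of these symbols.

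\emph{Step 1: smoothing.} We have
\[
|\kappa\coth\kappa-\kappa|\le C,\qquad \Big|\frac{\sinh(\kappa G)}{\sinh\kappa}\Big|\le Ce^{-(1-G)\Re\kappa},\qquad (1-G(s))L_*e^{\la t}=e^{\la(t-s)}-e^{\la t}.
\]
Apply Gronwall's inequality to $|f|\exp\big((e^{\la t_1}-e^{\la t})\Re\sqrt{\xi\cdot\xi}\big)$. For some $\delta_1>0$ we get
\begin{equation}\label{smooth}
|f(\xi,t)|\le Ce^{Ct}e^{-2\delta_1|\xi|}\qquad(t\ge t_1+1).
\end{equation}

\emph{Step 2: the equation at $\kappa=0$.} Put $K=ce^{-s}G=-g'G$. From \eqref{moments} we get $\int_0^\ell ge^{-2\la s}ds=1$. Integration by parts then gives
\[
\int_0^\ell K\,ds=c-b-\frac{|\la|}{L_*},\qquad \int_0^\ell Ke^{-\la s}ds=c-b-\frac{|\la|}{L_*}-\la .
\]
So the characteristic function is $z\big(1-\int_0^\ell\bar K(s)e^{-zs}ds\big)$, where $\bar K(s)=\int_s^\ell K\ge0$, and it vanishes at $z=\la$. By the sign of $\bar K$, the only roots with $\Re z\ge\la$ are $0$ and $\la$, and both are simple. Fix $\sigma\in(0,|\la|)$ such that there are no others with $\Re z\ge\la-\sigma$.

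\emph{Step 3: asymptotics.} Let $t_\xi=2\ell+3+|\la|^{-1}\ln(1+L_*|\xi|)$. For $t\ge t_\xi$, the coefficients of \eqref{fourier} differ from those at $\kappa=0$ by $O(e^{2\la(t-t_\xi)})$, which is integrable. By variation of constants, $f$ stays bounded by $C\sup_{[t_\xi-\ell,t_\xi]}|f|$. The perturbation is then a forcing of order $e^{2\la(t-t_\xi)}$, so $f$ has the same form of expansion as an unperturbed solution. Since $e^{Ct_\xi}$ is polynomial in $|\xi|$, \eqref{smooth} yields
\[
f(\xi,t)=f_0(\xi)+f_1(\xi)e^{\la t}+O\big(e^{-\delta_1|\xi|}e^{(\la-\sigma)t}\big),\qquad |f_0|+|f_1|\le Ce^{-\delta_1|\xi|},
\]
for all $t\ge2\ell+3$. Each term is holomorphic in the tube. The corresponding kernels and their derivatives therefore decay like $e^{-2\delta_0|y|}$. By \eqref{rep},
\[
h(y,t)=h_0(y)+h_1(y)e^{\la t}+O\big(e^{\delta_0|y|}e^{(\la-\sigma)t}\big),
\]
where $h_0$, $h_1$ and their derivatives are $O(e^{\delta_0|y|})$. Take $h_*=h_0(0)+\nabla h_0(0)\cdot y+h_1(0)e^{\la t}$. Then
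\[
|h-h_*|\le C\big(|y|^2+|y|e^{\la t}+e^{(\la-\sigma)t}\big)e^{\delta_0|y|}.
\]
Integrating against $\zeta^t\le2e^{-d\la t}\exp(-\delta_0e^{-\la t}|y|)$ proves Proposition \ref{p:decay}. \qed

\subsection{Improvement of flatness}

\begin{prop}\label{p:improve}
Fix $M$. There are $\tau>\ell+2$, $\Lambda$, $C$ and $\e_0>0$ with the following property. Suppose $E(0)\le\e\le\e_0$, and
\begin{itemize}
\item for the shell: $\rho(0)=0$ on $\{T\ge1\}$, and $n(\ell)\le b$ on $B_1$;
\item for the planar front: $\rho(0)=0$ on $\{T\ge1\}\cap B_\Lambda$, and $p\le M$ on $\R^d\times[0,\tau]$.
\end{itemize}
Then there is a similarity $S$, with coefficients within $C\e$ of the identity, such that the solution transformed by $S$ has $E(\tau)\le\e/2$. For the shell, $S$ is a dilation. For the planar front, $S(0)$ can be taken on any given line through $0$ that makes an angle at most $\pi/3$ with $e_1$.
\end{prop}

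\begin{proof}
Fix a large $\tau$, and suppose the claim fails along $\e_j\to0$ and $\Lambda_j\to\infty$. Let $h_*$ be given by Proposition \ref{p:decay}. Choose $S_j=\mathrm{id}+O(\e_j)$, of the required form, that moves the reference front by $\e_jh_*+o(\e_j)$. The profiles of $\br$ and $\bn$ have bounded variation, so the transformed solutions still have $E_j(0)\le C\e_j$. Here the change in the weight $\zeta$ matters only for $|x|\ge1/\e_j$, where $\zeta$ is exponentially small. The limiting displacement of the new sequence is $h-h_*$. For this sequence, Propositions \ref{p:lin}(b) and \ref{p:decay} give
\begin{equation}\label{rimdecay}
\int_{\{\theta\le\ell\}}\zeta^t\,d(\sX+\sY)(t)\le Ce^{-\sigma t}\qquad\text{for a.e. }t>t_2:=3\ell+3 .
\end{equation}

It remains to control the core. For $\eta>0$, \eqref{kato} gives
\[
\partial_t\big((X_j+\eta Y_j)\zeta^t\big)\le\zeta^t\Delta Q_j+A_j\,(X_j+\eta Y_j)\zeta^t,\qquad A_j:=\frac{\partial_t\zeta^t}{\zeta^t}+\max\Big(n_j-b+c\eta,\frac\br\eta\Big).
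\]
We have $A_j\le C_0$ everywhere. We claim that, after decreasing $\sigma$, $A_j\le-\sigma$ on $\{\theta\ge\theta_1,\ t\ge t_2\}$ for some fixed $\theta_1>\ell+1$ and large $j$. For the planar front take $\eta=1$ and note that $\partial_t\zeta^t/\zeta^t\to-\infty$ as $\theta\to\infty$. For the shell, $\partial_t\zeta^t=-d\la\zeta^t$ and $\br\to0$ as $\theta\to\infty$. Also $n_j\le b$ on this set, by the hypothesis and Lemma \ref{l:qual}(b). So $\eta=d\la/(2c)$ works.

For small $\kappa$ choose a smooth non-increasing $Z(\theta)$ that equals $1$ for $\theta\le\ell+\kappa$, is constant for $\theta\ge\theta_1+1$, and satisfies $Z'\le-(C_0+\sigma)Z$ on $[\ell+2\kappa,\theta_1]$. We can keep $Z\ge C^{-1}$, independently of $\kappa$. Then $N_j:=\int(X_j+\eta Y_j)\zeta^tZ$ is comparable to $E_j$, and
\[
N_j'+\sigma N_j\le\int Q_j\,\Delta(\zeta^tZ)+C\int_{\{\theta\le\ell+2\kappa\}}(X_j+Y_j)\zeta^t .
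\]
Multiply by $e^{\sigma t}/\e_j$, integrate over $[t_2,\tau]$, and let $j\to\infty$. No mass is lost at infinity. Indeed, for the shell the supports are bounded, and for the planar front $\zeta^t$ and its derivatives are $o(\zeta)$ at infinity. The limit of the first term on the right is non-positive, since $\sQ$ lives on $\{0\le\theta<\ell\}$, where $\Delta(\zeta^tZ)=\Delta\zeta^t\le0$. Letting $\kappa\to0$ and using \eqref{rimdecay}, we find
\[
\limsup_{j\to\infty}\ \e_j^{-1}E_j(\tau)\le C\tau e^{-\sigma\tau},
\]
with $C$ independent of $\tau$. For large $\tau$ this is less than $1/2$, a contradiction.
\end{proof}

\section{Nonlinear Stability}\label{s:iter}

We now prove Theorem \ref{t:stable}. We choose a small $\e_*$, then a large $t_0$, and last the $\e$ of the theorem. From here on, $t_i:=t_0+i\tau$ and $\e_i:=2^{-i}\e_*$.

By Theorem \ref{t:radial}, the rescaled radial solution has excess at most $\e_*/2$ at time $t_0$. Apply Lemmas \ref{l:qual} and \ref{l:lip} on $[0,t_0+2\tau]$, with the radial solution as reference. For small $\e$, they show that our solution has excess at most $\e_*$ at time $t_0$. They also give the description of $\Omega_t$ for $\delta\le t\le t_0+2$, and the conditions of the form $\rho=0$ or $n\le b$ that start the inductions below. For the conditions on $n$ we use that $\ell>s_0$. By compactness, the conclusions of Lemma \ref{l:qual} hold on given compact sets, to any given accuracy, once the excess is small enough.

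\subsection{The growing shell}
We claim that there are radii $R_i$, with $R_0=R(t_0)$ and $|e^{-\la\tau}R_{i+1}/R_i-1|\le C\e_i$, such that $(\rho,n)(R_ix,t_i+t)$ satisfies the hypotheses of Proposition \ref{p:improve} with $\e=\e_i$.

Given $R_i$, the proposition provides $R_{i+1}$ and the bound on the excess. Apply Lemmas \ref{l:qual} and \ref{l:lip} on $[0,2\tau]$. They give $\rho(\tau)=0$ on $\{T\ge\tau+\frac12\}$, and $n(\tau+\ell)\le b$ on $\{0\le T\le\tau+\frac12(\ell-s_0)\}$. On $\{T\le0\}$ we already have $n\le b$. These are the remaining hypotheses at step $i+1$.

Hence $R_ie^{-\la t_i}=A(1+O(\e_i))$ for some $A>0$. With Lemma \ref{l:lip}, this gives the exponential convergence in $L^1$. On each interval $[t_i+2,t_{i+1}+2]$, Lemma \ref{l:qual} shows that the region ahead of the front is empty, the region behind it is invaded, and the front is an analytic radial graph. After rescaling, this graph is close to the unit sphere, and converges to it in $C^\infty$ as $i\to\infty$. The same argument applies to the radial solution, so $R(t)$ is as close as we wish to $R_0e^{\la(t-t_0)}$ in ratio for all $t\ge t_0$. This proves the theorem for $c>c_1$.

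\subsection{The arrested front}
Let $L_i:=(R_\infty-R(t_0))e^{\la i\tau}$. For each $\omega\in\mathbb S^{d-1}$ we construct \emph{frames}
\[
x\mapsto o_i+a_iL_iO_ix,\qquad o_i=r_i(\omega)\,\omega,\qquad O_i\text{ orthogonal},\qquad \nu_i:=O_ie_1,
\]
starting from $r_0=R_\infty$, $a_0=1$ and $\nu_0=\omega$. In a frame of level $i$, time is counted from $t_i$. The frames will satisfy
\begin{equation}\label{steps}
L_i^{-1}|o_{i+1}-o_i|+|a_{i+1}-a_i|+|\nu_{i+1}-\nu_i|\le C\e_i .
\end{equation}
In particular $a_i\in[\frac12,2]$ and $\nu_i\cdot\omega\ge\frac12$. The induction hypothesis is that, for every $\omega$, in the frame of level $i$:
\begin{enumerate}[(H1)]
\item $E(0)\le\e_i$, and $\rho(0)=0$ on $\{T\ge1\}\cap B_\Lambda$;
\item $\rho(0)=0$ near each point $r\omega$ with $r\ge r_i(\omega)$;
\item $n(0)\le b$ near each point of the ray $[0,\infty)\omega$ with $T\le-\ell$, and $n(\ell)\le b$ near each point of this ray with $T\le0$.
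\end{enumerate}

\emph{Step 1: neighboring frames agree.} We claim that
\begin{equation}\label{agree}
|\nu_i(\omega)-\nu_i(\omega')|+L_i^{-1}\big|\nu_i(\omega)\cdot\big(o_i(\omega)-o_i(\omega')\big)\big|\le C\e_i\qquad\text{if }|\omega-\omega'|\le L_i .
\end{equation}
First, $|o_i(\omega)-o_i(\omega')|\le CL_i$. This is clear for $i=0$. For $i\ge1$ and small $\e_*$, it follows from \eqref{steps} and \eqref{agree} at level $i-1$, since the rays are transversal to the planes. By (H1), the two planar profiles are then within $C\e_i$ of each other in $L^1$ on a large fixed ball of either frame. So their rims share a ball of fixed size. On that ball, $(\bn/c)^\la$ is the affine function $\nu_i\cdot(o_i-x)/(a_iL_i)$ of the original variable. Comparing the two affine functions gives \eqref{agree}.

\emph{Step 2: the pressure bound.} For $t\ge0$, the set $\{\br>\frac12\}$ lies in a fixed slab. Choose $\Lambda_0$, depending only on $b,c,d$, so that the slab of any frame of level $i$ fills at most a quarter of any ball of radius $\Lambda_0L_i$. Put $M_0=c\Lambda_0^2/d$, and use $M=4M_0$ in Proposition \ref{p:improve}. We claim that
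\begin{equation}\label{pbound}
p\le M_0L_i^2\quad\text{on }\R^d\times[t_i,t_i+2\tau],
\end{equation}
and that (H2) persists on this interval.

Suppose the bound holds up to a time $t'\in[t_i,t_i+2\tau]$. In every frame, the left side in Lemma \ref{l:lip} is at most $C\e_i$ up to time $t'$. Since $\rho\in C_tL^1_x$ and $p\in L^1$, it is at most $2C\e_i$ up to some $t''>t'$, uniformly in $\omega$.

By Lemma \ref{l:qual}(a), $\rho$ vanishes up to time $t''$ on a ball of radius $C^{-1}L_i$ around each $o_i(\omega)$. By \eqref{agree}, these balls cover a neighborhood of the boundary of $\{r\omega:r>r_i(\omega)\}$. The mass in this set is zero at time $t_i$ and grows at most at rate $c$, so it stays zero. Thus (H2) persists up to $t''$.

By this, (H3) and \eqref{basic}, $p(t)$ is subharmonic near each point $r\omega$ with $|r-r_i(\omega)|>CL_i$, for a.e.\ $t<t''$. As $p(t)$ has compact support, its supremum is approached within $CL_i$ of some $o_i(\omega)$. Take a ball of radius $\Lambda_0L_i$ around such a point. The set $\{p>0\}\subset\{\rho=1\}$ fills at most half of it, because $X$ is small in $L^1$. The mean value inequality gives
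\[
\sup p(t)\le\tfrac12\sup p(t)+\frac{c\Lambda_0^2L_i^2}{2d}.
\]
So \eqref{pbound} holds up to $t''$, and hence on the whole interval.

\emph{Step 3: the next level.} Apply Proposition \ref{p:improve} in each frame, keeping the origin on the ray. This gives the frames of level $i+1$, the estimate \eqref{steps}, and the bound on the excess. The rest of (H1) follows from Lemma \ref{l:qual}(a). Property (H2) follows from Step 2, since $o_{i+1}$ lies in the empty ball around $o_i$. For (H3), the points with $T\le0$ in the old frame are covered by the old (H3), and the others by Lemma \ref{l:qual}(b). This completes the induction.

\emph{Step 4: the limit.} By \eqref{steps}, $o_i$, $a_i$ and $\nu_i$ converge to limits $o=r_\infty(\omega)\omega$, $a$ and $\nu$. If $L_{i+1}<|\omega-\omega'|\le L_i$, then \eqref{steps} and \eqref{agree} give
\[
|\nu(\omega)-\nu(\omega')|\le C\e_i,\qquad \big|\nu(\omega)\cdot(o(\omega)-o(\omega'))\big|\le C\e_i|\omega-\omega'| .
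\]
Here $\e_i\le C\e_*(|\omega-\omega'|/L_0)^\alpha$ with $\alpha=\ln2/(|\la|\tau)$, and we may assume $\alpha<1$. So $r_\infty\in C^{1,\alpha}$, and its graph has the normal $\nu$, with $|\nu-\omega|\le C\e_*$.

For $t\in[t_i+2,t_{i+1}+2]$, apply Lemma \ref{l:qual} in each frame, together with (H2). It shows that $\Omega_t$ is bounded by an analytic radial graph. Its normal is close to $\nu_i(\omega)$, and
\[
r_\infty(\omega)-r(\omega,t)=\frac{a(\omega)L_0}{\nu(\omega)\cdot\omega}\,e^{\la(t-t_0)}\,(1+o(1)).
\]
Both errors tend to zero with $\e_i$, uniformly in $\omega$. Since $\e_*$ and $L_0$ are small, this gives the $C^1$ bound and the convergence statements.

Finally, integrating $(\rho+n)_t=\Delta p-b\rho$ gives $b\int_0^\infty\!\int\rho\le|\Omega_0|+c\sup_t|\Omega_t|<\infty$. Since $e^{bt}\rho$ is non-decreasing, the mass tends to zero. \qed

\appendix
\section{The Proof of Lemma \ref{l:kato}}\label{app}

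We double the time variable, following \cite{Ott,Car}. Write $F=(n-b)\rho$, $\bar F=(\bn-b)\br$ and $H(r)=\min(r_+/\kappa,1)$. The proof of \eqref{basic} shows that, as $\kappa\to0$,
\[
H'(p)|\nabla p|^2\rightharpoonup\mathfrak m:=\Delta p+F\one_{\{p>0\}}\ge0,\qquad\text{and}\qquad \rho_t=\mathfrak m+F\one_{\{p=0\}} .
\]
Evaluate the solution at $(x,t)$ and the reference solution at $(x,s)$. Let $\vp(x,t,s)\ge0$ be a test function. Let $O_s$ be the interior of $\{\bp(\cdot,s)=0\}$, which contains $\{\br(\cdot,s)<1\}$ up to a null set.

Test the complementarity relation for $p$ with $\vp H(p-\bp)$, and the one for $\bp$ with $\vp\,(H(p-\bp)-H(p))$. Test the equation for $\br$ with $\vp H(p)$. Subtracting the last two identities from the first gives
\[
\int H(p-\bp)\nabla(p-\bp)\cdot\nabla\vp+\int\vp H'(p-\bp)|\nabla(p-\bp)|^2
=\int(F-\bar F)\vp H(p-\bp)+\int(1-\br)H(p)\vp_s .
\]
Restrict the second integral to the open sets $O_s$ and let $\kappa\to0$. By lower semicontinuity,
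\[
\int\nabla(p-\bp)_+\cdot\nabla\vp+\iint\vp\one_{O_s}\,d\mathfrak m\,ds\le\int_{\{p>\bp\}}(F-\bar F)\vp+\int_{\{p>0\}}(\rho-\br)_+\vp_s .
\]
For a.e.\ $x$, both densities have bounded variation in time. The chain rule in $t$, and the chain rule in $s$ with $\br_s\ge\bar F\one_{\{\bp=0\}}$, give
\begin{align*}
-\int(\rho-\br)_+\vp_t&\le\iint\vp\one_{O_s}\,d\mathfrak m\,ds+\int_{\{p=0,\ \rho>\br\}}F\vp,\\
-\int_{\{p=0\}}(\rho-\br)_+\vp_s&\le-\int_{\{p=0,\ \rho>\br\}}\bar F\vp .
\end{align*}
The sum of the three inequalities is
\[
(\partial_t+\partial_s)(\rho-\br)_+\le\Delta(p-\bp)_++(F-\bar F)\one_{\{\rho+p>\br+\bp\}} .
\]
Double it and subtract the equation for $\rho-\br$. Since $F-\bar F=(n-b)(\rho-\br)+\br(n-\bn)$, we obtain
\[
(\partial_t+\partial_s)|\rho-\br|\le\Delta|p-\bp|+(n-b)|\rho-\br|+\br\,|n-\bn| .
\]
Letting $\vp$ concentrate on $\{s=t\}$ proves the lemma. \qed

\end{document}
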